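\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rqe}[theo]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\I{\mathcal{I}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\O{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\V{\mathcal{V}}
\def\bA{\mathbb{A}}
\def\GG{\mathbb{G}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\bfO{\mathbf{O}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fL{\mathfrak{L}}
\def\la{\lambda}
\def\ad{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
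\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dlog}{dlog}

\title{Vector bundles on reductive monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the stable form of Serre's conjecture for reductive monoids over regular rings of any characteristic. If the orders of the Picard groups of the maximal subgroups are invertible on the base, then the monoid is $K_0$-regular, has no negative $K$-groups, and has the same $K_0$ as its closed orbit. As applications, we show that projective modules over Vinberg monoids of simply connected groups, generic determinantal rings and homogeneous coordinate rings of flag varieties are stably free, over $\ZZ$ and over every field. For each prime $p$ we construct a monoid in characteristic $p$ showing that the hypothesis cannot be dropped.
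\end{abstract}
\maketitle

\section{Introduction}
This article computes the Grothendieck group of vector bundles on a reductive monoid over a regular ring. By the work of Chi and Jacques \cite{CJ} and Chi \cite{Chi}, these monoids are classified over any base by Weyl cones. When the unit group is a split torus they are the affine toric schemes, and Gubeladze's solution \cite{Gub} of Anderson's conjecture shows that, over a principal ideal domain, all their vector bundles are trivial. For the monoid of matrices the same statement is the Quillen--Suslin theorem. We prove its stable form for an arbitrary unit group. In contrast with the classification, and with the toric case, the answer depends on the residue characteristics of the base.

\subsection{Main results}
Let $\M$ be a reductive monoid over a regular ring $R$. Its coordinate ring has a canonical grading, and the part of degree zero defines the closed orbit $\M_0$. This is a reductive group scheme, which is trivial when $\M$ has a zero. Each face $F$ of the Weyl cone of a geometric fiber determines a maximal subgroup of that fiber, and we write $n_F$ for the order of its Picard group. The integer $n_F$ can be read off from the root datum (Definition \ref{def:nF}) and divides the order of the Weyl group.

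Theorem \ref{thm:main} states that if the integers $n_F$ are invertible on the base, then
\[K_0(\M\times\bA^r)\cong K_0(\M_0)\quad(r\ge0),\qquad K_i(\M)=0\quad(i<0).\]
In particular every vector bundle on such a monoid with zero is stably pulled back from $R$. In the split case the same holds for every union of orbit closures (Theorem \ref{thm:split}).

In several basic cases all the $n_F$ equal $1$, so there is no restriction on $R$. We obtain $K_0=K_0(R)$ for generic determinantal rings (Corollary \ref{cor:det}), for the homogeneous coordinate rings of all flag varieties, bad characteristics included (Corollary \ref{cor:flag}), and for the Vinberg monoid of any simply connected semisimple group scheme (Corollary \ref{cor:Vinberg}). In the other direction, Theorem \ref{thm:counter} gives for each prime $p$ a monoid with zero over $\ZZ$, with unit group $\mathrm{PGL}_p\times\GG_m$, whose geometric fibers have $K_0=\ZZ$ in every characteristic except $p$.

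Our results concern stable isomorphism classes. We do not prove that the stably free modules above are free.

The proof has two steps. First we compute the Hochschild homology of a toroidal resolution in non-positive degrees. It is the fiber at the identity of the coherent cohomology of a stabilizer group scheme, and a filtration of Peter--Weyl type reduces this cohomology to that of Grothendieck--Springer spaces. We work with groups rather than Lie algebras, and with Hochschild homology rather than Hodge cohomology, and this is why bad primes cause no trouble. Then we pass to $K$-theory through topological cyclic homology, using the freedom to shrink the Weyl cone.

\subsection{Plan of the article}
In \S\ref{sec:review} we recall the classification and construct resolutions of orbit closures over $\ZZ$. Section \ref{sec:vanishing} proves two vanishing theorems in positive characteristic. Section \ref{sec:K} turns them into statements on Hochschild homology and $K$-theory. The main theorem is proved in \S\ref{sec:main}, first for split monoids and then by descent. Section \ref{sec:examples} contains the applications and the counterexample.

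\subsection{General notations and conventions}
Regular rings are noetherian of finite Krull dimension. A \emph{reductive monoid} is an affine, flat, finitely presented monoid scheme with reductive unit group and with integral normal geometric fibers.

For a split reductive group $G$ we fix $T\subset B$, and write $X$, $X^+$, $\Delta$, $W$ for the weights, dominant weights, simple roots and Weyl group. We write $\mu\le\nu$ if $\nu-\mu\in\NN\Delta$, and $\mu\preceq\nu$ if $\nu-\mu\in\QQ_{\ge0}\Delta$. The group $\Gamma\coloneqq G\times G$ acts by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. The relative interior of a cone $F$ is denoted by $F^\circ$.

A spectrum is \emph{$c$-connective} if $\pi_i=0$ for $i<c$, and \emph{connective} if it is $0$-connective. $K$-theory is nonconnective, and Hochschild homology is derived. For a functor $E$ and an ideal $\fa\subset A$ we put $E(A,\fa)\coloneqq\fib(E(A)\to E(A/\fa))$.

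\subsection{Related work}
The toric case is \cite{Gub}, and we borrow from it the idea of replacing a cone by smaller cones in its interior. In characteristic zero, Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW1,CHWW2} express $K_0$-regularity, and $K_0$ of a cone, through the cohomology of differential forms. This approach has been developed by Shen \cite{Sh} and applied to finite quotient singularities in \cite{SS}; for the Du Bois complexes of determinantal varieties see \cite{KPR}. Proposition \ref{prop:K} is our substitute for these criteria over an arbitrary regular ring. It rests on the descent theorems of \cite{KST} and \cite{LT}.

Proposition \ref{prop:Springer} is a group analogue, in every characteristic, of theorems of Broer \cite{Bro} on the cotangent bundle of the flag variety. The use of stabilizers to control logarithmic forms follows Brion \cite{Bri}, who works with isotropy Lie algebras over $\mathbb{C}$. Over a field, the resolutions of \S\ref{sec:resolution} are known; see \cite{Ta}.

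\section{Review of reductive monoids}\label{sec:review}
In this section $G$ is a split reductive group over $\ZZ$. All constructions commute with base change.

\subsection{Weyl cones and coordinate rings}
For $\nu\in X^+$ let $\bfO_{\le\nu}\subset\ZZ[G]$ consist of the $f$ such that $f(g_1tg_2^{-1})$, as a function of $t\in T$, involves only characters $\mu\le\nu$. These are the matrix coefficients of representations with weights $\le\nu$.

Let $Q_\nu\supset B$ be the parabolic subgroup whose Levi factor has the simple roots orthogonal to $\nu$. Let $\A_\nu$ be the very ample line bundle on $G/Q_\nu\times G/Q_\nu^-$ whose sections are the functions on $\Gamma$ with $a(g_1q_1,g_2q_2)=\nu(q_1)\nu(q_2)^{-1}a(g_1,g_2)$, and put $E_\nu\coloneqq H^0(\A_\nu)$. The coefficient of $\nu(t)$ in $f(g_1tg_2^{-1})$ lies in $E_\nu$. We call it the \emph{leading coefficient} of $f$. We have $\bfO_{\le\mu}\bfO_{\le\nu}\subset\bfO_{\le\mu+\nu}$, and leading coefficients multiply.

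For a subset $\Lambda\subset X^+$ that is closed downwards for $\le$, put $\bfO_\Lambda\coloneqq\sum_{\nu\in\Lambda}\bfO_{\le\nu}$. By the theorem of Donkin and Koppinen (see \cite[II.4.20 and Chapters A, B]{Jan}), if $\nu$ is maximal in $\Lambda$, the leading coefficient gives an exact sequence
\begin{equation}\label{eq:DK}
0\to\bfO_{\Lambda\setminus\{\nu\}}\to\bfO_\Lambda\to E_\nu\to0.
\end{equation}
In particular $\bfO_\Lambda\cap\bfO_{\Lambda'}=\bfO_{\Lambda\cap\Lambda'}$.

A \emph{Weyl cone} is a $W$-stable rational polyhedral cone $C\subset X_\QQ$ of full dimension. We use the classification in the following form.

\begin{theo}[\cite{CJ,Chi}]\label{thm:classification}
For each Weyl cone $C$, the scheme $\M_C\coloneqq\Spec\bfO_{C\cap X^+}$ is a reductive monoid with unit group $G$. Over any scheme, every reductive monoid is \'etale locally a base change of one of these.
\end{theo}

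\subsection{Faces}
Fix a Weyl cone $C$ and put $\M=\M_C$. For a face $F$ of $C$, let $\xi_F\in X^\vee$ be the sum of the primitive inward normals of the facets containing $F$. Then $F=C\cap\xi_F^\perp$, and $F$ and $\xi_F$ have the same stabilizer in $W$. We call $F$ \emph{standard} if $\xi_F$ is antidominant. Every face is conjugate to a standard one.

The smallest face $C_0=C\cap(-C)$ is standard, and $\omega\coloneqq\xi_{C_0}$ is the central cocharacter considered in \cite{Chi}. It defines a grading of $\O(\M)$ by $\NN$, in which $\bfO_{\le\nu}$ has degree $\langle\nu,\omega\rangle$. We let $\M_0$ be the spectrum of the part of degree zero.

\begin{lem}\label{lem:faces}
Let $F$ be a face of $C$.
\begin{enumerate}
\item If $F$ is standard and $\alpha\in\Delta$ satisfies $\langle\alpha,\xi_F\rangle\ne0$, then $\alpha^\vee>0$ on $F^\circ$.
\item If $F^\circ$ contains a dominant weight, then $F$ is standard.
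\item If $F$ is standard, $\mu\in F$, $\nu\in C$ and $\mu\preceq\nu$, then $\nu\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\langle\alpha,\xi_F\rangle\ne0$. Then $s_\alpha$ does not stabilize $F$, so $\alpha^\vee$ is not identically zero on $F$. For $\mu\in F$ we have
\[0\le\langle s_\alpha\mu,\xi_F\rangle=-\langle\mu,\alpha^\vee\rangle\langle\alpha,\xi_F\rangle.\]
Hence on $F^\circ$ the function $\alpha^\vee$ is nonzero, with sign opposite to that of $\langle\alpha,\xi_F\rangle$. This gives (1) and (2). For (3), note that $0\le\langle\nu,\xi_F\rangle\le\langle\mu,\xi_F\rangle=0$.
\end{proof}

A nonempty set $\Sigma$ of standard faces is \emph{closed} if it contains every standard face lying in one of its members. By Lemma \ref{lem:faces}(3), the dominant weights of $C$ that lie in no member of $\Sigma$ form a downward closed set $\Lambda_\Sigma$. The module $\bfO_{\Lambda_\Sigma}$ is an ideal, and it defines a flat closed subscheme $\N_\Sigma\subset\M$.

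When $\Sigma$ consists of the standard faces contained in a standard face $F$, we write $\N_F$. Let $\fa_F\subset\O(\N_F)$ be the ideal spanned by the images of the $\bfO_{\le\nu}$ with $\nu\in F^\circ\cap X^+$. By Lemma \ref{lem:faces}(2) it cuts out the union of the smaller $\N_{F'}$.

Let $F$ be standard. Let $L$ be the centralizer of $\xi_F$, let $P=LB$, and let $X_F\coloneqq X\cap\QQ F$. The reflection in a simple root $\alpha$ of $L$ preserves $\QQ F$. So either $\alpha\in X_F$ or $\alpha^\vee$ vanishes on $X_F$. Put $\Delta_F\coloneqq\Delta\cap X_F$.

\begin{defi}\label{def:nF}
Let $H_F$ be the quotient of $L$ with weight lattice $X_F$ and simple roots $\Delta_F$. Let $n_F$ be the order of the torsion subgroup of $X_F^\vee/\ZZ\Delta_F^\vee$, which is also the order of $\Pic(H_F)$.
\end{defi}

The group $H_F$ is the maximal subgroup of $\M$ at the idempotent $e_F\coloneqq\lim_{t\to0}\xi_F(t)$. The integer $n_F$ divides the index of connection of $\Delta_F$, and hence divides $|W|$. By Lemma \ref{lem:faces}(1), an element of $F$ is dominant for $H_F$ if and only if it is dominant for $G$.

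\subsection{The wonderful compactification}
Let $H$ be a split reductive group with weight lattice $X_H$ and simple roots $\Delta_H$. Let $\overline H$ be the wonderful compactification of $H_\ad$ (see \cite{Str} and \cite[\S6.1]{BK}), and let $j\colon H\to\overline H$ be the natural map. The big cell of $\overline H$ is $U^-\times\bA\times U$, where $\bA=\Spec\ZZ[-\NN\Delta_H]$. It meets every orbit.

Let $\Xi\subset X_H$ be closed downwards for $\le$. It defines an $H\times H$-stable subsheaf $\F_\Xi\subset j_*\O_H$, whose sections on the big cell are $\O(U^-)\otimes\ZZ[\Xi]\otimes\O(U)$. For $\Xi=\nu-\NN\Delta_H$ this is a line bundle $\L_\nu$.

For $I\subset\Delta_H$, with standard parabolic $Q_I$ and Levi factor $L_I$, the corresponding orbit closure is
\[\overline H_I=(H\times H)\times^{Q_I\times Q_I^-}\overline{L_I}.\]
The restriction of $\L_\nu$ to it is induced from the bundle $\L_\nu$ on $\overline{L_I}$.

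The torsor $\V\coloneqq\Spec_{\overline H}\bigoplus_\nu\L_\nu$ under the maximal torus $T_H$ is the nondegenerate locus of the Vinberg monoid. It has an $H\times H$-invariant map to $\bA$. Let $Z$ be a toric scheme whose fan lies in the antidominant chamber. Then $(\V\times_\bA Z)/T_H$ is the associated \emph{toroidal embedding} of $H$. It maps to $\overline H$, and the preimage of the big cell is $U^-\times Z\times U$.

\subsection{Resolutions of orbit closures}\label{sec:resolution}
Let $F$ be a standard face and put $H=H_F$. Let $\sigma\subset X_{F,\QQ}^\vee$ be the pointed cone of antidominant coweights of $H$ that are non-negative on $F$. Choose a smooth fan with support $\sigma$, with toric scheme $Z$ and toroidal embedding $Y_H$. We put
\[Y\coloneqq\Gamma\times^{P\times P^-}Y_H\xrightarrow{\ q\ }\overline Y\coloneqq\Gamma\times^{P\times P^-}\overline H.\]
The scheme $Y$ is smooth over $\ZZ$. The complement $D$ of $\Gamma\times^{P\times P^-}H$ is a relative strict normal crossings divisor. We keep the notation $\F_\Xi$ and $\L_\nu$ for the induced sheaves on $\overline Y$. Through $\omega$, the group $\GG_m$ acts trivially on $\overline Y$, and the affine charts of $Z$ give a cover of $Y$ by $\GG_m$-stable affine open sets.

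\begin{prop}\label{prop:resolution}
The formula $\rho(g_1,g_2,h)=g_1he_Fg_2^{-1}$ defines a proper $\Gamma$-equivariant morphism $\rho\colon Y\to\N_F$ with the following properties.
\begin{enumerate}
\item For $\nu\in F\cap X^+$ and $f\in\bfO_{\le\nu}$, the function $\rho^*f$ is a section of $\L_\nu$ on $\overline Y$ with the same leading coefficient as $f$.
\item The ideal $\fa_F$ vanishes on $D$, and $\rho$ restricts to an isomorphism $Y\setminus D\cong\N_F\setminus V(\fa_F)$.
\end{enumerate}
\end{prop}
\begin{proof}
On a representation with weights in $C$, the element $e_F$ is the projection to the weights in $F$. The groups $P$ and $P^-$ act on its image and coimage through $H$. So $\rho$ is well defined on $Y\setminus D$.

Let $\nu\in C\cap X^+$. If $\mu\le\nu$ lies in $F$, then pairing with $\xi_F$ shows that $\nu\in F$ and that $\nu-\mu$ is a sum of simple roots of $L$. As $\nu-\mu\in X_F$, we get $\nu-\mu\in\NN\Delta_F$. Thus $\rho^*$ kills $\bfO_{\le\nu}$ when $\nu\notin F$, and (1) holds.

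The weights in $F-\NN\Delta_F$ are non-negative on $\sigma$, and those in $F^\circ-\NN\Delta_F$ are positive on $\sigma\setminus\{0\}$. Therefore $\rho$ extends to a map $Y\to\N_F$, and $\fa_F$ vanishes on $D$. By (1) and \eqref{eq:DK}, the map $\rho^*$ is injective on $\O(\N_F)$.

For properness it suffices to treat $Y_H\to\M$. We may test the valuative criterion on complete discrete valuation rings $O$ whose generic point maps to the dense open subset $H$. By the Cartan decomposition, we may take that point to be $\xi(\varpi)$, with $\xi$ antidominant and $\varpi$ a uniformizer. If $\xi(\varpi)e_F\in\M(O)$, then $\xi\ge0$ on $F$. So $\xi\in\sigma$ and $\xi(\varpi)\in Z(O)$.

Finally choose $\chi\in F^\circ\cap X$ fixed by the Weyl group of $L$. Then $Q_\chi=P$ by Lemma \ref{lem:faces}(1), and $\rho^*\bfO_{\le\chi}$ consists of the functions $a(g_1,g_2)\chi(h)$ with $a\in E_\chi$. These have no common zero on $Y\setminus D$, and they determine the image of a point in $G/P\times G/P^-$.

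Each $E_\nu$ with $\nu\in F\cap X^+$ surjects onto the analogous module for $H$. By \eqref{eq:DK}, the functions $f(he_F)$ with $f\in\O(\M)$ therefore generate $\O(H)$ once $\chi$ is inverted. So $Y\setminus D\to\N_F\setminus V(\fa_F)$ is a monomorphism. It is also proper and schematically dominant, hence an isomorphism.
\end{proof}

Thus the $\N_F$ are the orbit closures of $\M$. Taking $F=C_0$ shows that $\M_0=H_{C_0}$ is smooth.

\section{Two vanishing theorems}\label{sec:vanishing}
In this section we work over an algebraically closed field $k$ of characteristic $p>0$.

\subsection{Grothendieck--Springer spaces}
For a parabolic subgroup $Q\subset G$ let
\[\widetilde G_Q\coloneqq\{(g,x)\in G\times G/Q\mid gx=x\}=G\times^QQ.\]

\begin{prop}\label{prop:Springer}
Let $\A$ be an ample line bundle on $G/Q$. Then $H^i(\widetilde G_Q,\A)=0$ for $i>0$, and $H^0(G/Q,\A)$ generates the $\O(G)$-module $H^0(\widetilde G_Q,\A)$.
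\end{prop}
\begin{proof}
We may assume that $Q\supset B$. Let $\mathfrak q\subset\O(G)$ be the ideal of $Q$, with the conjugation action of $Q$. For a $Q$-module $V$ write $\underline V$ for the associated sheaf on $G/Q$. By Kempf vanishing it suffices to prove that
\[H^i(G/Q,\underline{\mathfrak q}\otimes\A)=0\qquad(i>0).\]

Filter $\O(G)$ by the modules $\sum_{\langle\nu,2\rho^\vee\rangle\le n}\bfO_{\le\nu}$, where $2\rho^\vee$ is the sum of the positive coroots. The Rees algebra is the coordinate ring of a reductive monoid with unit group $G\times\GG_m$. Its fiber over $0$ is the spectrum of the domain $\gr\O(G)=\bigoplus_\nu E_\nu$.

In any normal equivariant embedding of a reductive group, the closures of the finitely many Borel double orbits are simultaneously compatibly Frobenius split. This is \cite[\S7]{HT} for toroidal embeddings, and the general case follows by pushing forward from a toroidal resolution. Hence the closure of $Q\times\GG_m$ meets the fiber over $0$ in a reduced scheme. In other words, $\gr\mathfrak q$ is a radical ideal.

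The torus that defines the grading by $\nu$ commutes with $\Gamma\times\GG_m$. Being connected, it preserves each Borel double orbit in the fiber over $0$. So $\gr\mathfrak q=\bigoplus_\nu\mathfrak q_\nu$ with $\mathfrak q_\nu\subset E_\nu$. Since this ideal is radical, we have
\[\mathfrak q_\nu=H^0(G/Q_\nu\times G/Q_\nu^-,\I_{Z_\nu}\otimes\A_\nu)\]
for a reduced $Q\times Q$-stable subscheme $Z_\nu$. This is a union of products of Schubert varieties, so $\I_{Z_\nu}\otimes\A_\nu$ has no higher cohomology. The Leray spectral sequence gives
\[H^i(G/Q,\underline{\mathfrak q_\nu}\otimes\A)=H^i\bigl(G/Q_\nu\times G/Q\times G/Q_\nu^-,\ \I_{G\times^QZ_\nu}\otimes\A_\nu\otimes\A\bigr).\]

The subscheme $G\times^QZ_\nu$ is a union of images of subvarieties of $(G/B)^3$ defined by bounding the relative positions of consecutive flags. These subvarieties are simultaneously compatibly split \cite[Theorem 2.3.10]{BK}. As $\A_\nu\otimes\A$ is ample, the right hand side vanishes for $i>0$ by \cite[Theorem 1.2.8]{BK}.
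\end{proof}

\subsection{The stabilizer group scheme}
For a reductive group $H$, let $\cS_H\subset H\times H\times\overline H$ be the subgroup scheme of the stabilizer that acts trivially on the fibers of all the $\L_\nu$. Its pullback to $\V$ is the full stabilizer. Over the big cell, $B^-\times U$ acts simply transitively on the fibers of $\V\to\bA$. So $\cS_H$ is smooth over $\overline H$. Its fiber at the base point of $\overline H_I$ is $Q_I\times_{L_I}Q_I^-$; compare \cite[Appendix D]{DG}.

Now take the notation of \S\ref{sec:resolution}, and assume that $p\nmid n_F$. We allow $F=C=X_\QQ$, in which case $G=H$ and $\overline Y=\overline H$. Define a smooth group scheme over $\overline Y$ by
\[\cS\coloneqq\Gamma\times^{P\times P^-}\bigl((P\times P^-)\times_{H\times H}\cS_H\bigr)\subset\Gamma\times\overline Y.\]
For $I\subset\Delta_F$ let $Q\subset P$ be the preimage of $Q_I$, and put $\overline Y_I=\Gamma\times^{Q\times Q^-}\overline{L_I}$. Then
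\begin{equation}\label{eq:S-stratum}
\cS|_{\overline Y_I}=\Gamma\times^{Q\times Q^-}\bigl((Q\times Q^-)\times_{L_I\times L_I}\cS_{L_I}\bigr).
\end{equation}
Indeed, both sides are closed in $\Gamma\times\overline Y_I$, flat over $\overline Y_I$, and equal over the open orbit.

Sheaves on $\overline Y$ will be pulled back to $\cS$ without change of notation. Their cohomology groups are $\O(\Gamma)$-modules. We say that a statement about such modules holds \emph{near the identity} if it holds after inverting all conjugation invariant functions on the first factor of $\Gamma$ that do not vanish at $1$.

The hypothesis on $p$ enters only through the next lemma. It applies to $H_F$, and to its Levi subgroups, because the torsion of $X_F^\vee/\ZZ I^\vee$ embeds into $X_F^\vee/\ZZ\Delta_F^\vee$.

\begin{lem}\label{lem:Steinberg}
Let $H$ be reductive with $p\nmid|\Pic(H)|$, and let $\fc_H$ be its adjoint quotient. Over a neighborhood of the class of $1$, the map $H\to\fc_H$ is flat and $H\times_{\fc_H}H$ is normal and irreducible.
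\end{lem}
\begin{proof}
If the derived group is simply connected, then $H\to\fc_H$ is flat with normal irreducible geometric fibers by Steinberg \cite[\S\S6,8]{St}, which suffices. In general $H$ has a central \'etale cover of degree $|\Pic(H)|$ with simply connected derived group. The kernel acts on the adjoint quotient of the cover with trivial stabilizer at the class of $1$. So the two adjoint quotient maps agree \'etale locally near that point.
\end{proof}

\subsection{A Peter--Weyl filtration}
For $\nu\in X_{F,\QQ}$ let $\fL(\nu)$ be the least $H$-dominant element with $\nu\preceq\fL(\nu)$, the order being that of $H$. This is the Langlands retraction \cite{Dr}. It preserves the order. Its fiber over $\la$ is $\la-\QQ_{\ge0}I$, where
\[I=I(\la)\coloneqq\{\alpha\in\Delta_F\mid\langle\la,\alpha^\vee\rangle=0\}.\]

\begin{lem}\label{lem:push}
We have $Rq_*\O_Y(-D)=\F_\Xi$, where $\Xi=X_F\cap\fL^{-1}(F^\circ)$.
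\end{lem}
\begin{proof}
The ideal of the boundary of $Z$ has no higher cohomology, and its sections are spanned by the characters that are positive on $\sigma\setminus\{0\}$. By the description of the big cell, it remains to identify these characters with $\Xi$.

Put $\la=\fL(\nu)$. For $\xi\in\sigma$ we have $\langle\nu,\xi\rangle\ge\langle\la,\xi\rangle$, which gives one inclusion. Conversely, suppose that $\nu>0$ on $\sigma\setminus\{0\}$. The average $\xi'$ of any $\xi\in\sigma\setminus\{0\}$ under the Weyl group of $I(\la)$ lies again in $\sigma\setminus\{0\}$. So
\[\langle\la,\xi\rangle=\langle\la,\xi'\rangle=\langle\nu,\xi'\rangle>0.\]
As $\la$ is dominant, it is then positive on all nonzero elements of the dual cone of $F$. Thus $\la\in F^\circ$.
\end{proof}

Every element of $\fL(\Xi)$ has finitely many predecessors for $\preceq$. So we can list these elements in an order that refines $\preceq$. The preimages of the initial segments give an exhaustive increasing filtration of $\F_\Xi$. On the big cell one sees that its graded pieces are
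\[\G_\la=\bigoplus_\nu\L_\nu|_{\overline Y_{I(\la)}},\qquad\nu\in X_F\cap\Bigl(\la-\sum_{\alpha\in I(\la)}[0,1)\,\alpha\Bigr).\]
When $\la\in X_F$, the summand $\nu=\la$ is the pullback of $\A_\la$. By \eqref{eq:DK} and Proposition \ref{prop:resolution}(1),
\begin{equation}\label{eq:lift}
\text{every element of $E_\la$ lifts to a section of $\L_\la$ on $\overline Y$ that lies in $\rho^*\fa_F$.}
\end{equation}

\begin{lem}\label{lem:pieces}
The following statements hold near the identity.
\begin{enumerate}
\item Suppose that $G=H$, that $\la\in X_\QQ$ is $W$-invariant, and that $\nu\in X\cap(\la-\sum_{\alpha\in\Delta}[0,1)\alpha)$. Then $R\Gamma(\cS_H,\L_\nu)$ is zero if $\nu\ne\la$, and is $\O(H\times_{\fc_H}H)\cdot\la$ if $\nu=\la$.
\item Let $\la\in\fL(\Xi)$. Then $R\Gamma(\cS,\G_\la)$ is zero if $\la\notin X_F$. Otherwise it is concentrated in degree $0$ and generated by $E_\la$ as an $\O(\Gamma)$-module.
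\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: Statement (1) for $L_I$, with $I=I(\la)$, implies statement (2) for $\la$.}
By \eqref{eq:S-stratum}, the cohomology of $\L_\nu$ on $\cS|_{\overline Y_I}$ is computed in two stages. We pull back the equivariant complex $R\Gamma(\cS_{L_I},\L_\nu)$ along the flat map $Q\times Q^-\to L_I\times L_I$, and then take the cohomology of the induced complex on $\widetilde G_Q\times\widetilde G_{Q^-}$.

Put $\fc=\fc_{L_I}$. The map $\widetilde G_Q\to\fc$ factors through $T/W_Q$, where $W_Q$ is the Weyl group of $Q$. The finite map $T/W_Q\to T/W$ has only one point over $1$. So localizing near the identity of $G$ inverts every function on $\fc$ that is nonzero at $1$, and we may apply (1).

Only the summand $\nu=\la$ survives. By Lemma \ref{lem:Steinberg} and the K\"unneth formula, it contributes
\[R\Gamma(\widetilde G_Q\times_\fc\widetilde G_{Q^-},\A_\la)=R\Gamma(\widetilde G_Q,\A')\otimes^L_{\O(\fc)}R\Gamma(\widetilde G_{Q^-},\A'').\]
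Here $Q=Q_\la$ by Lemma \ref{lem:faces}(1), and $\A_\la=\A'\boxtimes\A''$ with both factors ample. The left side lies in cohomological degrees $\ge0$. By Proposition \ref{prop:Springer}, the right side lies in degrees $\le0$ and its $H^0$ is generated by $E_\la$.

\emph{Step 2: Higher cohomology in (1).}
We argue by induction on the semisimple rank of $H$, and take $F=C=X_\QQ$. The $W$-invariant $\la$ are minimal for $\preceq$. Their pieces form a subsheaf $\F_0\subset j_*\O_H$, which is the direct sum of the bundles $\L_\nu$ in (1).

Continue the filtration $\F_0\subset\F_1\subset\cdots$ by the remaining pieces. These involve proper Levi subgroups, so they satisfy (2) by induction and Step 1. By \eqref{eq:lift}, each map $H^0(\cS_H,\F_n)\to H^0(\cS_H,\F_n/\F_{n-1})$ is surjective. Hence $H^i(\cS_H,\F_0)$ injects into $H^i(\cS_H,j_*\O_H)$ for all $i$. The latter is the cohomology of the affine scheme
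\[\cS_H\times_{\overline H}H=\{(x,h^{-1}xh,h)\mid x,h\in H\},\]
so it vanishes for $i>0$.

\emph{Step 3: Sections in (1).}
The scheme $\cS_H$ is integral, and a section of $\L_\nu$ on it is a function $f(x,h)$. Let $x\in T$. The pair $(x,x)$ lies in the fiber of $\cS_H$ at every point of the closure of $j(T)$. So each character $\mu$ occurring in $f(x,\cdot)|_T$ satisfies $w\mu\le\nu$ for all $w\in W$. Its dominant conjugate $\mu^+$ has $W$-average $\la$, and therefore
\[\la\preceq\mu^+\le\nu\preceq\la.\]
If $\nu\ne\la$, it follows that $f$ vanishes on $T\times T$. The same holds for its translates by $H\times H$, so $f=0$.

If $\nu=\la$, then $\L_\nu$ is trivialized by $\la$. The map $\cS_H\to H\times_{\fc_H}H$ is proper. Its generic fiber contains a torsor under a maximal torus of $H_\ad$ as a dense open subset, so it is geometrically integral. We conclude by the normality in Lemma \ref{lem:Steinberg}.
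\end{proof}

\begin{prop}\label{prop:stabilizer}
Suppose that $p\nmid n_F$, and put $\cS_Y\coloneqq\cS\times_{\overline Y}Y$. Near the identity, the complex $R\Gamma(\cS_Y,\O(-D))$ is concentrated in degree $0$ and generated by $\rho^*\fa_F$ as an $\O(\Gamma)$-module.
\end{prop}
\begin{proof}
By flat base change and Lemma \ref{lem:push}, the complex is $R\Gamma(\cS,\F_\Xi)$. Apply Lemma \ref{lem:pieces}(2) and \eqref{eq:lift} to each step of the filtration.
\end{proof}

\section{From Hochschild homology to $K$-theory}\label{sec:K}
Let $Y$ be a scheme with finitely many closed subschemes $D_i$, with union $D$. Put $D_J=\bigcap_{i\in J}D_i$ and $D_\emptyset=Y$. For a contravariant functor $E$ from schemes to spectra, we let $E_c(Y,D)$ be the total fiber of the cube $J\mapsto E(D_J)$.

\subsection{Hochschild homology of the resolution}
\begin{prop}\label{prop:HH}
Let $F\ne C_0$ be a standard face and let $R$ be a $\ZZ[1/n_F]$-algebra. Let $A$, $\fa$ and $(Y,D)$ be the base changes to $R$ of $\O(\N_F)$, of $\fa_F$, and of the resolution in \S\ref{sec:resolution}. Then the fiber of
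\[\HH(A,\fa)\to\HH_c(Y,D),\]
with Hochschild homology taken relative to $R$, is connective and has only positive weights for $\omega$.
\end{prop}
\begin{proof}
The source is connective and has positive weights, and it receives a map from $\fa$. So it suffices to show that the target has positive weights and that the cofiber of $\fa\to\HH_c(Y,D)$ is $1$-connective.

This cofiber is obtained by base change from a bounded complex over $\O(\N_F)[1/n_F]$ with finitely generated homotopy modules. Every maximal ideal of that ring, or of its part of degree zero, contains a prime number. By Nakayama's lemma we may assume that $R=k$ is algebraically closed of characteristic $p>0$, with $p\nmid n_F$.

Over $Y\setminus D$, the group scheme $\cS_Y$ is the full stabilizer for the action of $\Gamma$. By flatness it is contained in the stabilizer everywhere. The action map
\[\Lie(\Gamma)\otimes\O_Y\to T_Y(-\log D)\]
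is surjective, as one sees on the big cell. Its kernel is $\Lie(\cS_Y)$, since both are subbundles and they agree on $Y\setminus D$. So the conormal bundle of $\cS_Y\subset\Gamma\times Y$ restricts on the unit section to $\Omega_Y^1(\log D)$. Consequently the sheaf of derived algebras
\[\cH\coloneqq\O_{\cS_Y}\otimes^L_{\O_{\Gamma\times Y}}\O_{\{1\}\times Y}\]
has homotopy sheaves $\pi_i\cH=\Omega^i_Y(\log D)$.

The map $(\gamma,y)\mapsto(\gamma y,y)$ sends both $\cS_Y$ and $\{1\}\times Y$ into the diagonal. It gives a map of algebras
\[\O_Y\otimes^L_{\O_{Y\times Y}}\O_Y\to\cH,\]
which on $\pi_i$ is the inclusion $\Omega^i_Y\subset\Omega_Y^i(\log D)$. The same construction on each $D_J$ gives a map of cubes, from the Hochschild sheaves of the $D_J$ to the sheaves $\cH\otimes\O_{D_J}$.

The total fiber of the cube $J\mapsto\Omega^i_{D_J}$ is the subsheaf $\Omega_Y^i(\log D)(-D)$ of $\Omega^i_Y$. Indeed, this is \'etale local, and reduces by the K\"unneth formula to the pair $(\bA^1,0)$. The cube $J\mapsto\Omega^i_Y(\log D)|_{D_J}$ has the same total fiber. Our map of cubes is therefore an equivalence on total fibers, and
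\[\HH_c(Y,D)\simeq R\Gamma(Y,\cH(-D))\simeq R\Gamma(\cS_Y,\O(-D))\otimes^L_{\O(\Gamma)}k.\]
By Proposition \ref{prop:stabilizer}, this complex is connective and its $\pi_0$ is spanned by $\fa$. Its weights are positive, because $\omega$ acts trivially on $\cS$ and with positive weights on $\F_\Xi$.
\end{proof}

\subsection{A vanishing criterion for $K_0$}
The next statement does not involve reductive groups.

\begin{prop}\label{prop:K}
Let $R$ be a regular ring, $A=\bigoplus_{d\ge0}A_d$ a finitely generated graded $R$-algebra, and $\fa\subset A_+$ a homogeneous ideal. Let $Y$ be a smooth $R$-scheme with a $\GG_m$-action, covered by stable affine open sets, and let $D$ be a stable relative strict normal crossings divisor. Let $Y\to\Spec A$ be a proper equivariant map. Assume that:
\begin{enumerate}
\item $\fa$ vanishes on $D$, and $Y\setminus D\cong\Spec A\setminus V(\fa)$;
\item the fiber of $\HH(A,\fa)\to\HH_c(Y,D)$ is connective and has positive weights.
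\end{enumerate}
Let $A'$ be a finitely generated $A$-algebra such that $\fa A'$ and $A_+A'$ have the same radical. Then the map $K_0(A,\fa)\to K_0(A')$ is zero.
\end{prop}
\begin{proof}
For $1\le m\le\infty$ put $A^{(m)}=A/A_+^m$, with $A^{(\infty)}=A$. Let $Y^{(m)}$ and $D^{(m)}$ be the base changes to $A^{(m)}$. For a functor $E$ define
\[\Phi_E^{(m)}\coloneqq\fib\bigl(E(A^{(m)},\fa A^{(m)})\to E_c(Y^{(m)},D^{(m)})\bigr).\]

\emph{Step 1: Reduction to $\TC$.}
If $E$ satisfies cdh descent, then $\Phi^{(m)}_E=0$ by (1). This applies to homotopy $K$-theory $KH$ and to the fiber of the cyclotomic trace $K\to\TC$, by \cite[Appendix A]{LT}. The second case gives
\[\Phi_K^{(m)}\simeq\TC(\Phi^{(m)}),\qquad\text{where }\Phi^{(m)}\coloneqq\Phi^{(m)}_{\THH}.\]
The $D_J$ are regular, and $KH(A)=KH(A_0)=KH(A/\fa)$. So the first case gives
\[K_c(Y,D)\simeq KH_c(Y,D)\simeq KH(A,\fa)=0.\]
Thus $K(A,\fa)\simeq\Phi_K^{(\infty)}$.

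\emph{Step 2: The weight filtration.}
Each $\Phi=\Phi^{(m)}$ is a finite limit of the spectra $\THH$ of $\ZZ$-graded rings. So it is bounded below, and it decomposes $S^1$-equivariantly as $\bigoplus_d\Phi_d$. The Frobenius at a prime $\ell$ maps $\Phi_d$ to $(\Phi_{\ell d})^{tC_\ell}$; see \cite[Appendix A]{AMMN}. For $n\ge1$, the sum $\Phi_{\ge n}$ is therefore a cyclotomic spectrum, and all Frobenius maps of $\Phi_{\ge n}/\Phi_{\ge n+1}=\Phi_n$ are null. We claim that
\begin{equation}\label{eq:TC-piece}
\TC(\Phi_n)\simeq(\Phi_n)_{hS^1}[1].\end{equation}

By \cite[\S II.4]{NS}, the left side is the fiber of the canonical map from $\Phi_n^{hS^1}$ to the profinite completion of $\Phi_n^{tS^1}$. So it suffices to see that $\Phi_n^{tS^1}$ is profinitely complete. The weight $n$ part of $\THH$ of the spherical group ring of $\ZZ$ is $(S^1/C_n)_+$. Hence the coaction defining the grading exhibits $\Phi_n$ as an equivariant retract of $\Phi\otimes(S^1/C_n)_+$. The $S^1$-Tate construction of the latter is $\Phi^{tC_n}[1]$, which is profinitely complete since $\Phi$ is bounded below. This proves \eqref{eq:TC-piece}.

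\emph{Step 3: Vanishing on the thickenings.}
The functor $-\otimes_{\THH(R)}R$ takes $\THH$ to $\HH$, and it preserves the lowest homotopy group of a module that is bounded below. So $\Phi_d$ has the same connectivity as the weight $d$ part of $\Phi^{(m)}_{\HH}$.

For $m=\infty$, assumption (2) shows that $\Phi^{(\infty)}$ is connective and has positive weights. By \eqref{eq:TC-piece}, the spectrum $\TC(\Phi^{(\infty)}/\Phi^{(\infty)}_{\ge n})$ is $1$-connective. Hence the map
\begin{equation}\label{eq:surj}
\pi_0\TC(\Phi^{(\infty)}_{\ge n})\to K_0(A,\fa)
\end{equation}
is surjective for every $n\ge1$.

Now let $m<\infty$. By properness, each homotopy group of $\Phi^{(m)}_{\HH}$ is a finitely generated graded $A^{(m)}$-module, so it has bounded weights. Thus the connectivity of $\Phi^{(m)}_d$ tends to infinity with $d$. It follows that
\[\TC(\Phi^{(m)}_{\ge n})=\lim_N\TC(\Phi^{(m)}_{\ge n}/\Phi^{(m)}_{\ge N}),\]
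and by \eqref{eq:TC-piece} this is $1$-connective for large $n$. Together with \eqref{eq:surj}, this shows that $K_0(A,\fa)\to\pi_0\Phi_K^{(m)}$ is zero.

\emph{Step 4: Pro-cdh descent.}
Put $Y'=Y\times_AA'$. By Step 1, a class $x\in K_0(A,\fa)$ determines a class
\[x'\in\pi_0\fib\bigl(K(A')\to K(Y')\bigr)\]
that lifts its image in $K_0(A')$. By Step 3, the class $x'$ vanishes in the analogous group for $A'/A_+^mA'$, for every $m$.

The proper map $Y'\to\Spec A'$ is an isomorphism outside $V(A_+A')$. By pro-cdh descent \cite[Theorem A]{KST}, the group containing $x'$ is pro-isomorphic to the system of these groups. So $x'=0$.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{The split case}
We return to a split group $G$ over $\ZZ$ and a Weyl cone $C$.

\begin{theo}\label{thm:split}
Let $\Sigma$ be a closed set of standard faces. Let $R$ be a regular ring in which $n_F$ is invertible for all $F\in\Sigma\setminus\{C_0\}$. Then restriction induces an isomorphism
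\[K_0(\N_{\Sigma,R})\cong K_0(\M_{0,R}).\]
\end{theo}
\begin{proof}
We work over $R$. The grading splits the restriction map, so it is surjective. We prove injectivity by induction on $|\Sigma|$, the case $\Sigma=\{C_0\}$ being trivial.

Let $F\ne C_0$ be maximal in $\Sigma$. Put $A'=\O(\N_\Sigma)$, and let $\mathfrak b\subset A'$ be the ideal of $\N_{\Sigma\setminus\{F\}}$. It is spanned by the images of the $\bfO_{\le\nu}$ with $\nu\in F^\circ\cap X^+$. It suffices to show that $K_0(A',\mathfrak b)\to K_0(A')$ is zero.

\emph{Step 1: Shrinking the cone.}
Let $S\subset F^\circ$ be a finite set that spans $\QQ F$ and is stable under the stabilizer of $F$. Put $F'=C_0+\QQ_{\ge0}S$. If $F=C$, put $C'=F'$. Otherwise let $C'$ be generated by $WF'$ and by a finite $W$-stable subset of $C^\circ$ that spans $X_\QQ$.

Then $C'\subset C$ is a Weyl cone with smallest face $C_0$, and $F'=C'\cap\xi_F^\perp$ is a face of $C'$. Its relative interior lies in $F^\circ$. So $F'$ has the same stabilizer as $F$. It also has the same span. Its relative interior contains a weight $\chi$ fixed by this stabilizer, and $\chi$ is dominant. Thus $F'$ is standard by Lemma \ref{lem:faces}(2), and $H_{F'}=H_F$.

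Put $A=\O(\N_{F'})$ and $\fa=\fa_{F'}$, formed inside $\M_{C'}$. By Propositions \ref{prop:resolution} and \ref{prop:HH}, they satisfy assumptions (1) and (2) of Proposition \ref{prop:K}.

\emph{Step 2: The map $A\to A'$.}
Let $\nu\in C'\setminus C_0$ be dominant. The smallest face of $C$ containing $\nu$ is standard and contains a conjugate of $F$. By Lemma \ref{lem:faces}(3) it contains $F$. Since $F$ is maximal in $\Sigma$, either $\nu\in F^\circ$ or $\nu\in\Lambda_\Sigma$.

It follows from \eqref{eq:DK} that the inclusion $\O(\M_{C'})\subset\O(\M_C)$ induces an injection $A\to A'$ that sends $A_+$ into $\mathfrak b$. Moreover $\fa$ contains the image of $\bfO_{\le\chi}$. By the proof of Proposition \ref{prop:resolution}, these functions have no common zero on
\[\N_F\setminus V(\fa_F)=\Spec A'\setminus V(\mathfrak b).\]
So $\fa A'$ and $A_+A'$ both have the same radical as $\mathfrak b$. By Proposition \ref{prop:K}, the map $K_0(A,\fa)\to K_0(A')$ is zero.

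\emph{Step 3: Passing to the limit.}
As $S$ grows, the relative interiors of the cones $F'$ exhaust $F^\circ$. So $\mathfrak b$ is the filtered union of the ideals $\fa$. By excision, relative $K_0$ depends only on the ideal as a non-unital ring, and it commutes with filtered colimits. Hence $K_0(A',\mathfrak b)$ is the colimit of the groups $K_0(A,\fa)$, and Step 2 finishes the proof.
\end{proof}

\subsection{The general case}
Let $\M$ be any reductive monoid over a ring $R$. The cocharacter $\omega$ is canonical, so it descends from the split case \cite{Chi}. We obtain a grading of $\O(\M)$ and a smooth affine $R$-scheme $\M_0$. If $\M$ has a zero, then $\M_0=\Spec R$.

\begin{theo}\label{thm:main}
Let $\M$ be a reductive monoid over a regular ring $R$. Assume that at each geometric point of $\Spec R$, the integers $n_F$ attached to the non-minimal standard faces of the Weyl cone are invertible. Then for every $r\ge0$, pullback induces an isomorphism
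\[K_0(\M_0)\xrightarrow{\sim}K_0(\M\times\bA^r),\]
and $K_i(\M)=0$ for all $i<0$.
\end{theo}
\begin{proof}
By Theorem \ref{thm:classification}, there is a faithfully flat \'etale map $R\to R'$ such that, over each component of $\Spec R'$, the monoid is a base change of some $\M_C$. The corresponding integers $n_F$ are invertible on that component. Theorem \ref{thm:split} for $R'$ and $R'[t]$ gives
\[NK_0(\M_{R'})\cong NK_0(\M_{0,R'})=0.\]
For a reduced ring, $NK_0$ injects into $NK_0$ of any faithfully flat \'etale extension, by van der Kallen's descent theorem \cite{vdK}. Hence $NK_0(\M)=0$.

The grading defines a map $\M\times\bA^1\to\M$. It is the identity at $1$, and at $0$ it is the retraction onto $\M_0$. So $K_0(\M_0)\cong K_0(\M)$.

We may replace $R$ by any polynomial or Laurent polynomial ring over $R$. Since $\M_0$ is regular, polynomial rings give the statement for all $r$. Bass's definition of the negative $K$-groups through Laurent extensions then gives $K_i(\M)\cong K_i(\M_0)=0$ for $i<0$.
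\end{proof}

The last paragraph of the proof applies equally to the schemes $\N_{\Sigma,R}$ of Theorem \ref{thm:split}, and to their retracts.

\begin{cor}\label{cor:stably}
Let $\M$ be a reductive monoid with zero over a regular ring $R$, satisfying the hypothesis of Theorem \ref{thm:main}. This is automatic if the order of the Weyl group is invertible. Then $K_0(\M)=K_0(R)$. If $R$ is a field or a principal ideal domain, then every finitely generated projective $\O(\M)$-module is stably free.
\end{cor}

\section{Some basic examples}\label{sec:examples}

\subsection{Determinantal rings}
\begin{cor}\label{cor:det}
Let $R$ be a regular ring. Let $A$ be the quotient of the polynomial ring in the entries of a generic $m\times n$ matrix by the minors of size $r+1$, where $r\ge0$. Then $K_0(A)=K_0(R)$, and $K_i(A)=0$ for $i<0$.
\end{cor}
\begin{proof}
Adding zero rows or columns shows that the rectangular case is a retract of the square case. So take $\M=\mathrm{Mat}_n$, whose Weyl cone is $\QQ_{\ge0}^n$. The standard faces $F_r$ are spanned by the first $r$ basis vectors, and $H_{F_r}=\mathrm{GL}_r$ has trivial Picard group. The scheme $\N_{F_r}$ is the closure of the matrices of rank $r$. It equals $\Spec A$, since the ideal of minors is prime over $\ZZ$. Now apply Theorem \ref{thm:split}.
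\end{proof}

\subsection{Cones over flag varieties}
\begin{cor}\label{cor:flag}
Let $G$ be a split reductive group over a regular ring $R$, and let $\A$ be the ample line bundle on $G/Q_\la$ attached to $\la\in X^+$. Then the ring $A=\bigoplus_{d\ge0}H^0(G/Q_\la,\A^d)$ satisfies $K_0(A)=K_0(R)$, and $K_i(A)=0$ for $i<0$.
\end{cor}
\begin{proof}
For the group $G\times\GG_m^2$, take the Weyl cone generated by the vectors $(w\la,1,0)$ and by a finite $W$-stable spanning set of vectors with last coordinate $1$. The ray $F$ through $(\la,1,0)$ is a standard face with $H_F=\GG_m$. So Theorem \ref{thm:split} applies to $\O(\N_F)=\bigoplus_dE_{d\la}$.

This ring is the Segre product of $A$ with the corresponding ring for $G/Q_\la^-$. Choose a section $s$ of degree one in the second ring that takes the value $1$ at the base point. Multiplication by $s^d$ in degree $d$ and evaluation at the base point exhibit $A$ as a retract of $\O(\N_F)$.
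\end{proof}

\subsection{The Vinberg monoid}
The Vinberg monoid of an arbitrary reductive group scheme is constructed in \cite{Chi}.

\begin{cor}\label{cor:Vinberg}
Let $G$ be a simply connected semisimple group scheme over a regular ring $R$. Then $K_0(\mathrm{Vin}_G)=K_0(R)$, and $K_i(\mathrm{Vin}_G)=0$ for $i<0$.
\end{cor}
\begin{proof}
At a geometric point the weight lattice is $\{(\mu,\la)\in X\oplus X\mid\mu-\la\in\ZZ\Delta\}$. The dominant part of the Weyl cone is generated by the basis formed by the $(\varpi_i,\varpi_i)$ and the $(\alpha_i,0)$, where the $\varpi_i$ are the fundamental weights. In particular the monoid has a zero.

For a standard face $F$, the dominant part of $F$ is a face of this simplicial cone, and it spans $\QQ F$. So $X_F$ is spanned by a subset of the basis. The simple coroots of $H_F$ are the elements of the dual basis attached to some of the $(\varpi_i,\varpi_i)$ in this subset. Thus $n_F=1$, and Theorem \ref{thm:main} applies.
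\end{proof}

\subsection{A counterexample at the excluded primes}
Let $G'$ be a split adjoint group, with weight lattice $\ZZ\Delta$. Choose a $W$-stable rational polytope $\Pi\subset\QQ\Delta$ that contains $0$ in its interior, so small that the coordinates of its points in the basis $\Delta$ are less than $1$. Let $\M$ be the monoid with unit group $G'\times\GG_m$ whose Weyl cone $C$ is the cone over $\Pi\times\{1\}$. It has a zero.

\begin{theo}\label{thm:counter}
Let $k$ be an algebraically closed field whose characteristic divides $|\Pic(G')|$. Then $K_0(\M_k)\ne\ZZ$. Moreover, for $G'=\mathrm{PGL}_p$ and any such $\Pi$, we have $K_0(\M_{k'})=\ZZ$ over every field $k'$ of characteristic zero or greater than $p$. If $\Pi$ is a small multiple of the convex hull of the weights of the standard representation, this holds in every characteristic other than $p$.
\end{theo}
\begin{proof}
We work over $k$. Let $t\in\O(\M)$ be the coordinate of $\GG_m$, and let $Y\to\M$ be the resolution attached to $F=C$. It is an isomorphism outside $V(t)$. Write $\M_m$ and $Y_m$ for the zero schemes of $t^m$, and $\partial$ for the boundary of $\overline{G'}$.

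\emph{Step 1: A nonzero Hodge class.}
The map $c_1\colon\Pic(\overline{G'})\otimes k\to H^1(\overline{G'},\Omega^1)$ is injective, as one sees by restricting to the Schubert lines in the closed orbit. By the residue sequence, the kernel of $H^1(\Omega^1)\to H^1(\Omega^1(\log\partial))$ is spanned by the classes of the boundary divisors. So the nonzero group $\Pic(G')\otimes k$ embeds in $H^1(\Omega^1(\log\partial))$. Choose a line bundle $\L$ on $\overline{G'}$ whose class there is nonzero.

On the big cell we see that
\[\Omega_Y^1(\log D)=q^*\Omega^1(\log\partial)\oplus\O_Y\dlog t,\qquad Rq_*\O_Y=\F_{X\cap(C-\QQ_{\ge0}\Delta)}.\]
The last sheaf has no negative weights for $\GG_m$. By the choice of $\Pi$, its part of weight one is $t\,\O_{\overline{G'}}$. Hence
\[\theta\coloneqq t\,c_1(\L)\wedge\dlog t\]
is a nonzero class of weight one in $H^1(Y,\Omega_Y^2(\log D)/t^2)$.

\emph{Step 2: A class in $K_1$.}
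For a $k$-scheme $Z$ of finite type, consider the natural homomorphism
\[c\colon K_1(Z)\to SK_1(Z)\to H^1(Z,\mathcal K_2)\xrightarrow{\dlog}H^1(Z,\Omega^2_{Z/k}).\]
For $w\in K_0(Z)$ and a unit $f$ it satisfies $c(w\cdot[f])=\pm c_1(w)\wedge\dlog f$. Put
\[\beta_m=([q^*\L]-1)\cdot[1-t]\in K_1(Y_m).\]
These classes are compatible as $m$ varies, and $c(\beta_2)$ maps to $\pm\theta$.

Suppose that $K_0(\M)=\ZZ$. Then $K_0(\M)\to K_0(Y)$ is injective. By pro-cdh descent \cite[Theorem A]{KST}, the cokernels of $K_1(Y)\oplus K_1(\M_m)\to K_1(Y_m)$ form a pro-zero system. So
\[\beta_2=v|_{Y_2}+u|_{Y_2}\qquad\text{with }v\in K_1(Y),\ u\in K_1(\M_2).\]
We have $c(u)=0$, because $\M_2$ is affine. Since $Y$ is smooth, the fundamental theorem for $K_1(\GG_m\times Y)$ gives $w\in K_0(Y)$ with $s^*v=v+w\cdot[s]$ for all $s\in k^\times$. As $\dlog s=0$, the class $c(v)$ is fixed by $k^\times$. So $\theta$ is fixed by $k^\times$, which contradicts Step 1.

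\emph{Step 3: The other characteristics.}
For $G'=\mathrm{PGL}_p$ we have $|W|=p!$, so the second assertion follows from Corollary \ref{cor:stably}.

For the last one, take the multiple to be $1/p^a$ with $a\ge1$; this is the meaning of ``small'' in the statement. Identify $\ZZ\Delta$ with the vectors of sum zero in $\ZZ^p$. The rays of $C$ are spanned by the vectors $(e_i-\frac1p\sum_je_j,\ p^a)$. They form a basis of $X\otimes\ZZ[1/p]$, which identifies the root datum and the cone, after inverting $p$, with those of $\mathrm{Mat}_p$. So every $n_F$ is a power of $p$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rqe}
The hypothesis of Theorem \ref{thm:main} is not necessary for each individual monoid. The quotient $\mathrm{Mat}_p/\mu_p$ also has unit group $\mathrm{PGL}_p\times\GG_m$, but it is a toric variety, so its vector bundles are trivial by \cite{Gub}.
\end{rqe}

\end{document}
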